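# Algebraic Entanglement Growth in Quench Dynamics With Strong Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spin chains whose interactions decay as $r^{-\alpha}$ with $\alpha<1$, entanglement is generally expected to grow only logarithmically after a quench. We determine the growth law rigorously for a Kac-normalized transverse Ising chain that starts polarized along the field, for all parameters at which this state is linearly stable. In the thermodynamic limit, the half-chain entropy stays bounded for $\alpha<1/2$ and grows as $\log^2t$ at $\alpha=1/2$. For $1/2<\alpha<1$ it grows as $t^{(2\alpha-1)/(2-\alpha)}\log t$, with a prefactor that we obtain in closed form. These laws hold for the interacting spins: we prove that spin-wave theory gives their entropy with vanishing error, up to times that are a power of the chain length. For $\alpha>1/2$, the bond dimension needed to represent the state is a stretched exponential in time. We also show that the largest entropy reached at any time is at most logarithmic in the chain length for $\alpha<1/2$, and at least a power of it for $\alpha>1/2$.

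## I. Introduction

Trapped ions realize Ising chains in which the interaction decays as $r^{-\alpha}$ with a tunable exponent. The growth of entanglement after a quench shows how such a chain distributes quantum information, and it limits simulations with matrix product states (MPS). For short-range interactions, pairs of quasiparticles produce linear growth [1]. For $\alpha>2$, the growth rate is rigorously bounded by a constant [2].

Schachenmayer, Lanyon, Roos, and Daley [3] studied a chain of $M$ spins that starts polarized along a transverse field. In simulations with $M\le50$ they found linear growth for $\alpha\gtrsim1$ and logarithmic growth for $\alpha=0.8,0.9,1$. At $\alpha=0$ they used permutation symmetry to bound the entropy by $O(\log M)$. Slow growth was also seen in Refs. [4,5].

Lerose and Pappalardi [6] gave a semiclassical theory for Kac-normalized couplings, reviewed in Ref. [7]. In this theory, squeezing of the collective spin produces a term $\log t$, and stable spin waves add only bounded oscillations for all $\alpha<1$. To our knowledge, no growth law has been proved for the spin chain at any $0<\alpha<1$.

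Here we prove such a law for the quench of Ref. [3], with Kac normalization, throughout $0<\alpha<1$. The spin waves give a bounded entropy only for $\alpha<1/2$. Above this value each mode is still weakly excited, but the number of modes that contribute keeps increasing. The entropy then grows as $t^\gamma\log t$, with $\gamma=(2\alpha-1)/(2-\alpha)$. This exponent is $1/2$ at $\alpha=0.8$ and $8/11$ at $\alpha=0.9$, and it tends to the value for linear growth as $\alpha\to1$. A related mechanism for sublinear growth was noted by Frérot, Naldesi, and Roscilde [8] within linear spin-wave theory in two dimensions.

We also bound the entropy of a finite chain at all times, which extends the $O(\log M)$ bound of Ref. [3] to every $\alpha<1/2$. The same threshold appears in recent work of Kim and Kuwahara on gapped ground states [9]. For those states the half-chain entropy remains polylogarithmic in $M$ for all $\alpha<1$. After the quench it does not.

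Section II defines the model and the entanglement measures. Section III states the growth laws and derives them from the spin-wave entropy. Section IV treats finite chains, and Sec. V concludes. The appendices prove that the spin-wave entropy is the entropy of the spins.

## II. Model for a quench with strong long-range interactions

### A. Transverse Ising model

We consider an open chain with an even number $M$ of spins and $0<\alpha<1$:

$$
H=\sum_{i<j}J_{i,j}\sigma^x_i\sigma^x_j+B\sum_i\sigma^z_i,\qquad J_{i,j}=\frac{J}{M^{1-\alpha}|i-j|^\alpha}. \tag{1}
$$

The state is $|\psi_t\rangle=e^{-iHt}|\!\downarrow\cdots\downarrow\rangle$. The Kac factor $\epsilon=M^{\alpha-1}$ keeps the energy extensive. At fixed $M$ it is a choice of units, and the nearest-neighbor coupling of Ref. [3] is $\bar J=\epsilon J$.

In derivations we set $|J|=1$ and take $M$ sufficiently large. The letters $C$ and $c$ denote positive constants that depend only on $\alpha$ and $B/J$. We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert–Schmidt norms. The relation $x\simeq y$ means $x/y\to1$.

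Let $\mathsf J$ be the matrix $(J_{i,j})$, with zero diagonal. We identify $\mathbb R^M$ with the functions on $(0,1)$ that are constant on $M$ equal cells. Then $\mathsf J$ has the kernel $MJ_{i,j}$, and it approximates

$$
(Kf)(x)=J\int_0^1\frac{f(y)\,dy}{|x-y|^\alpha}. \tag{2}
$$

The absolute difference of the two kernels, integrated over a cell $r$ steps away, is at most $C\epsilon(1+r)^{-1-\alpha}$. The Schur test therefore gives

$$
\|\mathsf J-K\|\le C\epsilon. \tag{3}
$$

Our only assumption is linear stability of the initial state:

$$
J>0,\ B>0\qquad\text{or}\qquad J<0,\ B>\|K\|. \tag{4}
$$

The first case is the antiferromagnetic one considered in Ref. [3]. Since $K/J$ is a positive operator, in both cases there is a constant $g>0$ with $B+K\ge g$ and $B+\mathsf J\ge g$.

### B. Spatial entanglement

#### 1. Half-chain entropy

We cut the chain into halves $L$ and $R$. If $p_1\ge p_2\ge\dots$ are the eigenvalues of the reduced state on $L$, called the Schmidt weights, the entropy is $S_{\rm vN}=-\sum_kp_k\log_2p_k$.

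#### 2. Entropy of the spin waves

Let $b_i$ lower spin $i$, and put $\hat n_i=b_i^\dagger b_i$ and $\hat N=\sum_i\hat n_i$. After dropping a constant,

$$
H=2B\hat N+\tfrac12\sum_{i,j}J_{i,j}(b_i+b_i^\dagger)(b_j+b_j^\dagger). \tag{5}
$$

Spin-wave theory replaces the $b_i$ by bosonic operators $a_i$ and starts from the vacuum. The position and momentum quadratures then evolve with

$$
F_t=e^{t\mathcal A}=\begin{pmatrix}\cos\omega t&\frac{2B}{\omega}\sin\omega t\\-\frac{\omega}{2B}\sin\omega t&\cos\omega t\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}0&2B\\-2(B+\mathsf J)&0\end{pmatrix},
$$

where $\omega=2\sqrt{B(B+\mathsf J)}$. With $\mathsf e={\rm diag}(0,1)$, the covariance matrix is

$$
G_t=F_tF_t^T=1+\frac{\mathsf J}{B}\left(\mathsf e-F_t\,\mathsf e\,F_t^T\right). \tag{6}
$$

Stability gives $\|F_t\|\le C$ and $c\le G_t\le C$ for all real $t$.

Local linear canonical transformations turn a pure Gaussian state into a product of two-mode squeezed states [10]. They preserve the singular values $\tau_1\ge\tau_2\ge\dots$ of

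$$
G_{LL}^{-1/2}\,G_{LR}\,G_{RR}^{-1/2}. \tag{7}
$$

A pair with squeezing $r$ contributes the value $\tanh2r$ twice. The entropy is therefore

$$
S=\tfrac12\sum_jh(\tau_j),\qquad h(\tau)=(\bar n+1)\log_2(\bar n+1)-\bar n\log_2\bar n, \tag{8}
$$

where $\bar n=[(1-\tau^2)^{-1/2}-1]/2$. Likewise, the variance of $-\ln p_k$ in the distribution $(p_k)$ is

$$
V=\tfrac12\sum_jv(\tau_j),\qquad v(\tau)=\bar n(\bar n+1)\ln^2(1+1/\bar n).
$$

The bounds on $G_t$ imply that $\tau_j\le1-c$, and that $\tau_j$ is within constant factors of the $j$th singular value of $G_{LR}$. For $\tau\le1-c$,

$$
h(\tau)=\frac{\tau^2}{4}\log_2\frac1{\tau^2}+O(\tau^2),\qquad v(\tau)\le C\tau^2\ln^2\tau,\qquad |h'|+|v'|\le C\sqrt\tau. \tag{9}
$$

We write $S_\infty(t)$ and $V_\infty(t)$ for these quantities when $\mathsf J$ is replaced by $K$.

## III. Entanglement growth dynamics

Under assumption (4), the exact entropy of the spin chain satisfies

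$$
|S_{\rm vN}(t)-S_\infty(t)|\le CM^{-(1-\alpha)/24}\qquad\text{for }0\le|J|t\le M^{(1-\alpha)^2/24}. \tag{10}
$$

This is proved in Appendices A and B. The limit $S_\infty(t)$ has three regimes.

**(i)** For $0<\alpha<1/2$, it is bounded uniformly in $t$.

**(ii)** For $1/2<\alpha<1$, as $t\to\infty$,

$$
S_\infty(t)\simeq A_\alpha\,\frac{J^2}{B^2}\,(|J|t)^\gamma\log_2(|J|t),\qquad\gamma=\frac{2\alpha-1}{2-\alpha}. \tag{11}
$$

The prefactor is

$$
A_\alpha=\frac{(1-\alpha)^{1+\gamma}\,c_\alpha^{2+\gamma}}{8\pi(2-\alpha)^2}\,I_\gamma,\qquad c_\alpha=2\Gamma(1-\alpha)\sin\frac{\pi\alpha}2,
$$

$$
I_\gamma=\int_0^\infty\frac{{\rm dist}(u,\mathbb Z)}{u^{1+\gamma}}\,du=\frac{2(2\pi)^\gamma}{\pi^2\gamma}\,\Gamma(1-\gamma)\cos\frac{\pi\gamma}2\,(1-2^{\gamma-2})\,\zeta(2-\gamma). \tag{12}
$$

**(iii)** For $\alpha=1/2$ and large $t$, we have $c\ln^2(|J|t)\le S_\infty(t)\le C\ln^2(|J|t)$.

By Eq. (10), these laws also hold for $S_{\rm vN}$ when $t$ and $M$ grow together within the stated window.

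The quasiparticle picture [1] explains the exponent, although the proof does not use it. Mode $n$ has an occupation of order $n^{2\alpha-2}$ and crosses the chain in a time of order $n^{2-\alpha}$. At time $t$, the modes that have distributed their pairs over both halves are those below

$$
n_*=t^{1/(2-\alpha)}.
$$

For $\alpha>1/2$, their total occupation is of order $n_*^{2\alpha-1}=t^\gamma$.

Section III A collects the estimates we need, and Secs. III B–III D prove (i)–(iii).

### A. Spin-wave modes and the cut

We use the solution of the eigenproblem $K\varphi_n=\lambda_n\varphi_n$ by Chigansky and Kleptsyna (Ref. [11], Sec. 2.2, with Hurst index $1-\alpha/2$). Ordered by decreasing $|\lambda_n|$, the eigenvalues and normalized eigenfunctions satisfy

$$
\lambda_n=Jc_\alpha\nu_n^{\alpha-1},\qquad\nu_n=\pi n+{\rm const}+O(1/n), \tag{13}
$$

$$
\varphi_n(x)=\sqrt2\sin(\nu_nx+\vartheta)+\beta(\nu_nx)-(-1)^n\beta(\nu_n(1-x))+O(1/n). \tag{14}
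$$

The error is uniform in $x$, $\vartheta$ is a constant, and $\beta$ is the Laplace transform of a fixed function. Their theorem also gives $\int_0^1\varphi_n=O(1/n)$ for odd $n$.

The function $\beta$ vanishes at infinity. It is square integrable near zero because $\varphi_n$ is. Hence the two $\beta$ terms in Eq. (14) tend to zero in $L^2(0,1)$. For the projector $\Pi$ onto the left half and fixed $l\ne0$, it follows that

$$
\Pi_{n,n}\to\frac12,\qquad\Pi_{n,n+l}\to\frac{\sin(\pi l/2)}{\pi l}\qquad(n\to\infty). \tag{15}
$$

Integrating Eq. (14) for odd $n$ shows that $\int_0^{\nu_n}\beta=O(1)$. The $\nu_n$ have bounded spacing, so $\int_0^y\beta$ is bounded in $y$. Therefore, for all $n$,

$$
\sup_{0\le y\le1}\left|\int_0^y\varphi_n\right|\le\frac Cn. \tag{16}
$$

By Eq. (6), $G_t-1$ is $K$ times a uniformly bounded operator. Equation (13) thus gives our first estimate, valid at all times:

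$$
\tau_j\le Cj^{\alpha-1}. \tag{17}
$$

Next we bound the contribution of the high modes. Let $Q_n$ project onto the modes with index at least $n$. Let $\xi_s^{L}$ and $\xi_s^R$ be the restrictions of $e^{-s|x-1/2|}$ to the two halves. Then

$$
\Pi K(1-\Pi)=\frac{J}{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}|\xi^L_s\rangle\langle\xi^R_s|\,ds. \tag{18}
$$

Each $\xi_s$ has squared norm at most $1/(2s)$ and total variation at most 2. Integration by parts and Eq. (16) give $|\langle\varphi_m|\xi_s\rangle|\le C/m$. Thus $\|Q_n\xi_s\|^2\le C\min(1/n,1/s)$, and integrating over $s$ yields

$$
\|Q_n[\Pi,K]Q_n\|_1\le Cn^{\alpha-1}. \tag{19}
$$

Since $Q_n$ commutes with $F_t$, the Duhamel formula

$$
[\Pi,F_t]=\int_0^tF_{t-s}[\Pi,\mathcal A]F_s\,ds \tag{20}
$$

gives $\|Q_n[\Pi,F_t]Q_n\|_1\le Ctn^{\alpha-1}$. We apply the product rule to Eq. (6) and use $\|KQ_n\|\le Cn^{\alpha-1}$ to obtain

$$
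\|Q_n[\Pi,G_t]Q_n\|\le Cn^{\alpha-1},\qquad\|Q_n[\Pi,G_t]Q_n\|_1\le C\left(n^{\alpha-1}+tn^{2\alpha-2}\right). \tag{21}
$$

Removing the two projectors changes this operator by one of rank at most $4n$. Take $t\ge1$ and $n=\lceil n_*\rceil$. Using Eq. (17) for $j\le4n$ and Eq. (21) for the remaining singular values, we find our second estimate:

$$
\sum_j\tau_j\le Cn_*^\alpha. \tag{22}
$$

Finally, let $G_t(\lambda)$ be the $2\times2$ matrix (6) for a single eigenvalue. We have the identity

$$
\|G_{LR}\|_2^2=\tfrac12\|[\Pi,G_t]\|_2^2=\sum_{n<m}\Pi_{n,m}^2\,\|G_t(\lambda_n)-G_t(\lambda_m)\|_2^2. \tag{23}
$$

Uniformly in $t$,

$$
G_t(\lambda)=1+\frac\lambda{2B}\begin{pmatrix}\cos2\omega t-1&-\sin2\omega t\\-\sin2\omega t&1-\cos2\omega t\end{pmatrix}+O(\lambda^2).
$$

For fixed $l\ge1$, Eq. (13) and $d\omega/d\lambda=1+O(\lambda)$ give

$$
|\omega_n-\omega_{n+l}|\,t=\pi lu_n+O(tn^{2\alpha-3}),\qquad u_n=(1-\alpha)c_\alpha t(\pi n)^{\alpha-2}.
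$$

Consequently, whenever $n\to\infty$ and $tn^{2\alpha-3}\to0$,

$$
\|G_t(\lambda_n)-G_t(\lambda_{n+l})\|_2^2=\frac{2\lambda_n^2}{B^2}\left[\sin^2(\pi lu_n)+o(1)\right]. \tag{24}
$$

### B. Bounded entropy ($\alpha<1/2$)

Equations (9) and (17) give $S_\infty(t)\le C\sum_jj^{2\alpha-2}(1+\ln j)$. The sum converges for $\alpha<1/2$, which proves (i).

### C. Algebraic entropy growth ($1/2<\alpha<1$)

#### 1. Correlations between the two halves

We evaluate Eq. (23) by splitting the sum at $n_*/\Lambda$ and $\Lambda n_*$, with $\Lambda$ large and fixed.

The terms with $n<n_*/\Lambda$ total at most $C\Lambda^{1-2\alpha}t^\gamma$, because $\sum_m\Pi_{n,m}^2\le1$ and each squared difference is at most $C\lambda_n^2$. The terms with $n\ge\Lambda n_*$ total at most $C(1+\Lambda^{3\alpha-3}t^\gamma)$, by the product of the two bounds (21).

In the middle range, we may pass to the limit term by term in $l=m-n$. Indeed, $\sum_m\Pi_{n,m}^2=\Pi_{n,n}\to1/2$, and the squares of the limits (15) also sum to $1/2$. Hence

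$$
\limsup_{n\to\infty}\sum_{l>l_0}\Pi_{n,n+l}^2\le C/l_0 .
$$

We insert Eq. (24) and use the Fourier series

$$
{\rm dist}(u,\mathbb Z)=\frac4{\pi^2}\sum_{l=1,3,5,\dots}\frac{\sin^2(\pi lu)}{l^2}. \tag{25}
$$

The middle range then contributes $\sum_n\lambda_n^2\,{\rm dist}(u_n,\mathbb Z)/(2B^2)+o(t^\gamma)$. This is a Riemann sum in $k=\pi n$. Put $a=(1-\alpha)c_\alpha t$. Letting first $t$ and then $\Lambda$ tend to infinity gives

$$
\|G_{LR}\|_2^2\simeq\frac{c_\alpha^2}{2\pi B^2}\int_0^\infty k^{2\alpha-2}\,{\rm dist}(ak^{\alpha-2},\mathbb Z)\,dk=\frac{c_\alpha^2\,a^\gamma I_\gamma}{2\pi(2-\alpha)B^2}. \tag{26}
$$

The closed form in Eq. (12) follows from Eq. (25) and

$$
\int_0^\infty(1-\cos x)\,x^{-1-\gamma}dx=\frac{\Gamma(1-\gamma)}{\gamma}\cos\frac{\pi\gamma}2 .
$$

#### 2. From correlations to the entropy

For any $n_0$, each of $G_{LL}^{-1/2}-1$ and $G_{RR}^{-1/2}-1$ is the sum of a uniformly bounded operator of rank at most $2n_0$ and an operator of norm at most $Cn_0^{\alpha-1}$. The Hilbert–Schmidt distance between the operator (7) and $G_{LR}$ is therefore at most $C\sqrt{n_0}+Cn_0^{\alpha-1}\|G_{LR}\|_2$. Since $n_0$ is arbitrary and Eq. (26) diverges,

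$$
\sum_j\tau_j^2\simeq\|G_{LR}\|_2^2. \tag{27}
$$

It remains to evaluate the logarithm in Eq. (9). With $\tau_*=n_*^{\alpha-1}$, we claim that

$$
\sum_j\tau_j^2\,|\ln(\tau_j/\tau_*)|\le Ct^\gamma. \tag{28}
$$

A term with $\tau_j\le\tau_*$ is at most $\tau_*\tau_j$, and these terms sum to at most $Ct^\gamma$ by Eq. (22). If $\tau_j>\tau_*$, Eq. (17) forces $j\le Cn_*$ and bounds the term by $Cj^{2\alpha-2}\ln(Cn_*/j)$. These terms also sum to at most $Ct^\gamma$, because $\alpha>1/2$.

Equations (8), (9), and (28) now give

$$
S_\infty(t)=\frac18\log_2\frac1{\tau_*^2}\,\sum_j\tau_j^2+O(t^\gamma)=\frac{1-\alpha}{4(2-\alpha)}\log_2t\,\sum_j\tau_j^2+O(t^\gamma).
$$

Together with Eqs. (26) and (27), this proves (ii).

### D. The threshold $\alpha=1/2$

By Eq. (17), the indices $j\le n_*$ contribute at most $C\sum_{j\le n_*}(1+\ln j)/j\le C\ln^2t$ to the entropy. For the other indices, $h(\tau_j)\le C\tau_jn_*^{-1/2}\ln t$. By Eq. (22), they contribute at most $C\ln t$.

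For the lower bound, we keep only the terms of Eq. (23) with $m=n+1$ and $t^{0.55}\le n\le t^{0.65}$. Equation (24) applies in this range. Moreover, $u_n\to\infty$ and $u_n-u_{n+1}\to0$ there, uniformly. Comparison with an integral gives $\sum_nn^{-1}\sin^2(\pi u_n)\simeq\frac1{20}\ln t$, so $\sum_j\tau_j^2\ge c\ln t$.

Since $\tau_j^2\le C/j$, the indices $j\le t^\delta$ account for at most half of this sum if $\delta>0$ is small enough. Each remaining index has $h(\tau_j)\ge c\tau_j^2\ln t$. This proves (iii).

## IV. Entanglement growth in finite chains

### A. Bond dimension

Fix $0<f<1$. Let $D(t)$ be the smallest central bond dimension of a normalized MPS whose squared overlap with $|\psi_t\rangle$ is at least $f$. Equivalently, $D$ is the smallest integer with $p_1+\dots+p_D\ge f$. For $1/2<\alpha<1$, and $t\to\infty$ within the window (10),

$$
\log_2D(t)\simeq A_\alpha\frac{J^2}{B^2}(|J|t)^\gamma\log_2(|J|t). \tag{29}
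$$

To see this, we split the sum for $V_\infty$ at $\tau_*$. Equations (9), (22), (26), and (27) give $V_\infty\le Ct^\gamma\ln^2t=o(S_\infty^2)$. By Eq. (B3), the same holds for the spin waves of the finite chain.

Chebyshev's inequality then shows that, for each $\delta>0$, the Schmidt weights between $2^{-(1+\delta)S_\infty}$ and $2^{-(1-\delta)S_\infty}$ have total weight tending to one. Thus the largest $2^{(1+\delta)S_\infty}$ weights sum to $1-o(1)$, while the largest $2^{(1-2\delta)S_\infty}$ sum to $o(1)$. By Eqs. (A2) and (B1), the Schmidt weights of the spins differ from these by $o(1)$ in total. This proves Eq. (29).

### B. A bound for all times

For every $t$, including times beyond the window (10),

$$
S_{\rm vN}(t)\le C\times\begin{cases}\ln M,&\alpha<1/2,\\ \ln^2M,&\alpha=1/2,\\ M^{2\alpha-1}\ln M,&1/2<\alpha<1.\end{cases} \tag{30}
$$

We first bound the number of flipped spins by a sum of squares, of the kind used for this model by Hastings [12]. Since $\mathsf J$ is traceless, $g\le B$. Put $B'=B-g/2$ and

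$$
\mathsf R=\tfrac12\left(\sqrt{1+\mathsf J/B'}-1\right),\qquad\text{so that}\qquad\mathsf R+\mathsf R^2=\frac{\mathsf J}{4B'}.
$$

Then $\mathsf R_{ii}=-(\mathsf R^2)_{ii}\le0$ and ${\rm tr}\,\mathsf R^2\le{\rm tr}\,\mathsf J^2/(2B')^2$. Let $d_i=b_i+\sum_j\mathsf R_{ij}\sigma_j^x$. Using $b_i^\dagger\sigma_i^x+\sigma_i^xb_i=2\hat n_i$, we find

$$
0\le\sum_id_i^\dagger d_i=\hat N+2\sum_i\mathsf R_{ii}\hat n_i+\frac1{4B'}\sum_{i,j}J_{i,j}\sigma_i^x\sigma_j^x+{\rm tr}\,\mathsf R^2.
$$

The Hamiltonian (5) therefore satisfies $H\ge g\hat N-{\rm tr}\,\mathsf J^2/B$. Its expectation is zero initially and is conserved, so

$$
\langle\hat N\rangle_t\le\bar N\equiv\frac{{\rm tr}\,\mathsf J^2}{gB}.
$$

Subadditivity, reflection symmetry, and concavity of the binary entropy give $S_{\rm vN}\le(\bar N/2)\log_2(eM/\bar N)$. In the three regimes, ${\rm tr}\,\mathsf J^2$ is of order $1$, $\ln M$, and $M^{2\alpha-1}$. This proves Eq. (30). The last step and the resulting size dependences are the same as in the ground-state bound for arbitrary cuts in Ref. [9].

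For $\alpha>1/2$, Eqs. (10) and (11) also give

$$
\sup_tS_{\rm vN}(t)\ge cM^{\gamma(1-\alpha)^2/24}\ln M.
$$

Within $0<\alpha<1$, the entropy thus stays polylogarithmic in $M$ at all times if and only if $\alpha\le1/2$.

## V. Conclusion & Outlook

We have determined the entanglement growth after a stable quench from the polarized state for every $0<\alpha<1$. The entropy is bounded below $\alpha=1/2$ and grows algebraically above it. The collective spin is at rest in this quench, so the growth comes entirely from stable, weakly excited spin waves.

These results are asymptotic. We have not optimized the exponents in Eq. (10), and that bound gives no information at $M\le50$. There is therefore no conflict with the data of Ref. [3]. What fails is the extrapolation of a logarithmic law to long chains at fixed $B/J$.

We have not treated the limit $M\to\infty$ at fixed $B/\bar J$, the point $\alpha=1$, or the precessing initial states of Ref. [6]. It also remains open whether the bound (30) is attained. Extrapolating Eq. (11) to $n_*\sim M$ would give the same order, $M^{2\alpha-1}\ln M$, but such times lie beyond our proof.

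## Appendix A: From spins to spin waves

For $\alpha>1/2$, the number of spin waves grows as a power of $M$, which obstructs a direct comparison of the two states. We therefore first remove the evolution within short blocks, which does not affect the entanglement. The remaining states can be compared by a Duhamel estimate, as in the norm approximation of mean-field bosons [13].

Throughout the appendices,

$$
Y=\epsilon^{-1/24},\qquad T=Y^{1-\alpha},\qquad0\le t\le T,\qquad\eta=c_0/T,
$$

where $c_0<1/4$ is a small absolute constant, fixed in Sec. A 3. Equation (10) asserts an error $C/Y$ for these times. We call a quantity *negligible* if it is smaller than every power of $1/M$.

We identify the spin space with the bosonic states that have at most one particle per site. Let $P$ project onto this subspace, so that $b_i=Pa_iP$. Let $\chi_m$ project onto $\hat N\le m$.

### 1. Interaction picture

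Bisect the chain at its center, then bisect each part as evenly as possible, and continue for $r$ levels. Write $\mathsf J=\mathsf J^0+W$, where $\mathsf J^0$ contains the couplings inside the $2^r$ blocks. The absolute row sums of $\mathsf J^0$ are at most $C2^{-r(1-\alpha)}$. We choose $2^r$ of order $Y$ so that they are at most $\eta$. Since $\mathsf J^0$ consists of diagonal blocks of $\mathsf J$, we still have $B+\mathsf J^0\ge g$.

The couplings between adjacent intervals of at most $\ell$ sites form a submatrix of $\pm\epsilon(x+y-1)^{-\alpha}$, with $1\le x,y\le\ell$. The matrix $(x+y-1)^{-\alpha}$ is positive semidefinite, by the Laplace representation used in Eq. (18). Taking its trace shows that these couplings have trace norm at most $C(\ell/M)^{1-\alpha}$. Applying this to the first cut, and summing it over all cuts, gives

$$
\|[\Pi,\mathsf J]\|_1\le C,\qquad T\|W\|_1\le CT\sum_{l<r}2^l2^{-l(1-\alpha)}\le CY. \tag{A1}
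$$

Let $H_0$ be the Hamiltonian (5) with couplings $\mathsf J^0$, and put $\Psi=e^{iH_0t}\psi_t$. Let $\Phi$ be the corresponding bosonic state. No block crosses the center, so $\Psi$ and $\Phi$ have the Schmidt weights of the spin state and the spin-wave state, respectively. We will prove

$$
\|\Psi-\Phi\|\le CY^{-2}. \tag{A2}
$$

For a real unit vector $f$, define

$$
X=e^{iH_0t}\sum_if_i\sigma_i^x\,e^{-iH_0t}.
$$

Its bosonic counterpart is $\Xi=\sum_i(z_i^*a_i+z_ia_i^\dagger)$, with $\|z\|\le C$ by stability. In particular, $\|\Xi\chi_m\|\le C\sqrt{m+1}$.

Let $\mu_k$ be the eigenvalues of $W$, and let $X_k$ and $\Xi_k$ be formed from its orthonormal eigenvectors. Then $\Psi$ and $\Phi$ evolve from the vacuum under $\frac12\sum_k\mu_kX_k^2$ and $\frac12\sum_k\mu_k\Xi_k^2$, respectively.

### 2. The bosonic state is dilute

Let $F^0_t$ be the flow for $\mathsf J^0$. The state $\Phi$ is a centered Gaussian state with covariance $EE^T$, where $E=F^0_{-t}F_t$ is uniformly bounded. Duhamel's formula and Eq. (A1) give $\|EE^T-1\|_1\le CY$.

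In a suitable basis of modes, $\Phi$ is therefore a product of squeezed vacua with parameters $0\le r_j\le C$ and $\sum_jr_j\le CY$. For a small constant $s>0$,

$$
\langle e^{s\hat N}\rangle_\Phi=\prod_j\left[1-(e^{2s}-1)\sinh^2r_j\right]^{-1/2}\le e^{CY}.
$$

Thus, with $\Phi'=\chi_{Y^2}\Phi$, the vector $(\hat N+1)(\Phi-\Phi')$ is negligible.

Next let $O_t$ be the flow for zero coupling, which rotates each site separately. Since $\sum_jJ_{i,j}^2\le C\epsilon$, Duhamel's formula bounds the norm of every row of $F_t-O_t$ and of $F^0_{-t}-O_{-t}$ by $CT\sqrt\epsilon\le CY^{-11}$. The same bound holds for the rows of

$$
E-1=(F^0_{-t}-O_{-t})F_t+O_{-t}(F_t-O_t).
$$

Each on-site $2\times2$ block of $EE^T-1$ therefore has norm at most $CY^{-11}$. These norms sum to at most $CY$, by the trace-norm bound. Wick's theorem gives $\|a_i^2\Phi\|^2=2\langle a_i^\dagger a_i\rangle^2+|\langle a_i^2\rangle|^2$, so

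$$
\|a_i\Phi\|^2\le CY^{-11},\qquad\sum_i\|a_i^2\Phi\|^2\le CY^{-10}.
$$

Both bounds also hold for $\Phi'$. We now use $1-P\le\sum_ia_i^{\dagger2}a_i^2$ and $a_i^2\Xi=\Xi a_i^2+2z_ia_i$ to conclude that

$$
\|(1-P)\Phi'\|\le CY^{-5},\qquad\|(1-P)\Xi\Phi'\|\le CY^{-4}. \tag{A3}
$$

### 3. The evolution inside the blocks is almost linear

Put $k_0=\lceil\ln^2M\rceil$. We show that, up to an operator of negligible norm,

$$
X=P\Xi P+Z,\qquad\|Z\chi_{2Y^2}\|\le Y^{-8}, \tag{A4}
$$

where $Z$ changes $\hat N$ by at most $k_0+1$.

*Expansion.* Define $x_i(s)=e^{-2iBs}b_i+e^{2iBs}b_i^\dagger$ and $H_I(s)=\sum_{i<j}J^0_{i,j}x_i(s)x_j(s)$. Then

$$
X=\sum_{k\ge0}i^k\int_{t>s_1>\dots>s_k>0}\Big[H_I(s_k),\dots\Big[H_I(s_1),\sum_jf_jx_j(t)\Big]\dots\Big]\,d^ks. \tag{A5}
$$

The same series with bosonic operators gives $\Xi$.

Each term of order $k$ belongs to a *history*, by which we mean a starting site followed by $k$ bonds, each touching a site visited earlier. The weight of a history is the product of $|J^0_{i,j}|$ over its bonds. At most $l$ sites have been visited before step $l$, so the histories with a given start have total weight at most $k!\eta^k$.

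Order $k$ of $X$, and of $P\Xi P$, therefore has norm at most $\sqrt M(2c_0)^k$. The orders $k>k_0$ are negligible. We define $Z$ as the difference of the two series up to order $k_0$. Their terms of order zero agree.

*Counting histories.* Let $\theta=\epsilon/\eta\le CY^{-23}$, so that $k\theta\le1$ for $k\le k_0$. Label the visited sites in order of appearance. Step $l$ either attaches a new site, in at most $l$ ways, or joins two earlier sites, in at most $lk$ ways. There are thus at most $\binom kpk!\,k^{k-p}$ such patterns with $p+1$ sites.

Each pattern is a connected multigraph. Fix the positions of $d\ge1$ of its vertices, and choose a spanning forest with exactly one fixed vertex in each tree. Summing over the other positions, from the leaves inward, gives at most $\eta$ for each of the $p+1-d$ forest bonds. Every other bond is at most $\epsilon=\theta\eta$. Writing

$$
w_{k,p}=\binom kpk!\,\eta^k(k\theta)^{k-p},
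$$

we obtain two bounds for histories with $p+1$ sites:

- Those with a given start have total weight at most $w_{k,p}$.
- Those that visit $d$ given sites, with any start, have total weight at most $(k+1)^d\theta^{d-1}w_{k,p}$.

We also have $\sum_pw_{k,p}\le2^kk!\eta^k$ and $\sum_{p<k}w_{k,p}\le k\theta\,2^kk!\eta^k$.

*Coefficients.* We expand spin operators in monomials, which are products of $b_i^\dagger$, $\hat n_i$, or $b_i$ on distinct sites. The degree of a monomial is its number of sites. A history produces monomials supported on its visited sites. The sum of their absolute coefficients is at most the weight of the history times the $k$th power of an absolute constant. All terms of Eq. (A5) are odd under $e^{i\pi\hat N}$, so neither the identity nor a single $\hat n_i$ occurs.

The two history bounds control the column and row sums of the linear map from $f$ to the coefficients of degree $d$. We apply the Schur test and include the integration volume $t^k/k!$. At order $k$, these coefficients have $\ell^2$ norm at most

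$$
(C_1c_0)^k(k+1)^{d/2}\theta^{(d-1)/2}, \tag{A6}
$$

where $C_1$ is an absolute constant.

For degree one, we compare with the bosons. The degree-one part of

$$
[x_i(s)x_j(s),b_i]=e^{2iBs}(2\hat n_i-1)x_j(s)
$$

is exactly the projected bosonic commutator, and likewise for $b_i^\dagger$. The contributions that stay in degree one at every step therefore reproduce $P\Xi P$.

Any other contribution ending in degree one must lower the degree at some step. A bond with only one endpoint in the current support cannot do so, since it adds one site and removes at most one. Such a history must join two earlier sites, so it has $p<k$. By the Schur test, the degree-one coefficients of $Z$ at order $k$ have $\ell^2$ norm at most $(C_1c_0)^k\theta$, after enlarging $C_1$. We now fix $c_0$ so that $C_1c_0\le1/2$.

*Operator norm.* Any combination $\mathcal O$ of monomials of degree $d$, with coefficient vector $\kappa$, satisfies

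$$
\|\mathcal O\chi_m\|\le[3(m+d)]^{d/2}\,\|\kappa\|_{\ell^2}. \tag{A7}
$$

To prove this, first fix the sizes of the sets $I_+$, $I_0$, $I_-$ that carry $b^\dagger$, $\hat n$, $b$. Label basis states by their set $U$ of flipped spins. For $\psi=\chi_m\psi$,

$$
(\mathcal O\psi)(U)=\sum_{I_+,I_0\subset U}\ \sum_{I_-\cap U=\emptyset}\kappa(I_+,I_0,I_-)\,\psi\big((U\setminus I_+)\cup I_-\big).
$$

The outer sum has at most $(m+d)^{|I_+|+|I_0|}$ terms. Apply Cauchy–Schwarz to both sums, and then sum over $U$ at fixed $I_+,I_0$. Each squared amplitude of $\psi$ occurs at most $m^{|I_-|}$ times. Hence $\|\mathcal O\psi\|^2\le(m+d)^d\|\kappa\|_{\ell^2}^2\|\psi\|^2$. There are at most $3^d$ choices of the three sizes, and one more use of Cauchy–Schwarz gives Eq. (A7).

For $m=2Y^2$ and $d\le k+1\le k_0+1$, we have $3(m+d)(k+1)\le9Y^3$. Equations (A6) and (A7) give

$$
\|Z\chi_{2Y^2}\|\le CY\theta+\sum_{d\ge2}(9Y^3)^{d/2}\theta^{(d-1)/2}\le CY^3\sqrt\theta\le Y^{-8}.
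$$

This proves Eq. (A4).

### 4. Comparison of the two states

We write

$$
(X^2P-P\Xi^2)\Phi'=X(XP-P\Xi)\Phi'+(XP-P\Xi)\Xi\Phi'. \tag{A8}
$$

Up to negligible terms, Eq. (A4) gives $XP-P\Xi=ZP-P\Xi(1-P)$.

By Eqs. (A3) and (A4), the vector $(XP-P\Xi)\Phi'$ has norm at most $CY^{-4}$. Apart from a negligible part, it has at most $2Y^2$ excitations. Since $\|X\chi_{2Y^2}\|\le CY$ and $\|X\|\le\sqrt M$, the first term of Eq. (A8) has norm at most $CY^{-3}$. The second has norm at most $CY\cdot Y^{-4}+Y^{-8}\cdot CY\le CY^{-3}$.

Replacing $\Phi'$ by $\Phi$ makes a negligible change. Duhamel's formula for the unitary evolution of $\Psi$ then gives

$$
\|\Psi-P\Phi\|\le\frac12\int_0^t\sum_k|\mu_k|\,\|(X_k^2P-P\Xi_k^2)\Phi\|\,ds\le CT\|W\|_1Y^{-3}\le CY^{-2}.
$$

Together with Eq. (A3), this proves Eq. (A2).

## Appendix B: From states to entropies

### 1. A continuity bound

The usual continuity bound for the entropy contains a factor of order $M$, which is too large here. We replace it by the quantity

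$$
\mathcal L^2=\sum_kp_k(2-\ln p_k)^2 .
$$

Let $p_k$ and $q_k$ be the ordered Schmidt weights of $\Psi$ and $\Phi$. Mirsky's inequality for singular values states that

$$
\sum_k(\sqrt{p_k}-\sqrt{q_k})^2\le\|\Psi-\Phi\|^2. \tag{B1}
$$

For $0\le q<p\le1$, the decreasing function $1-\ln x$ has an average over $[q,p]$ no larger than its average over $[0,p]$. Hence

$$
|p\ln p-q\ln q|\le(p-q)(2-\ln p)\le2(\sqrt p-\sqrt q)\sqrt p\,(2-\ln p).
$$

Summing and applying Cauchy–Schwarz gives

$$
|S(\Psi)-S(\Phi)|\le\frac2{\ln2}\left[\mathcal L(\Psi)+\mathcal L(\Phi)\right]\|\Psi-\Phi\|. \tag{B2}
$$

For the Gaussian state, Eqs. (20) and (A1) give $\sum_j\tau_j\le CT$. By Eq. (9), its entropy and variance are both at most $CT$. Thus $\mathcal L(\Phi)\le CY$.

### 2. The Schmidt weights of the spin state

We show that $\mathcal L(\Psi)\le CY$ as well. Split $H$ into its field and interaction parts. Childs *et al.* [14] proved the following bound for a product formula of fixed order $p$. A step of length $\delta$ has error at most $C_p\delta^{p+1}$ times the sum of the norms of all nested commutators with $p+1$ entries.

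Here that sum is at most $C_pM$, because the terms of $H$ act on at most two sites and have bounded total strength per site. With $\lceil TY^{\alpha/2}\rceil$ steps, the total error is at most $C_pMTY^{-p\alpha/2}$. We fix $p$ so that this is below $M^{-3}$.

The interaction terms commute with each other. The only factors that cross the cut are therefore of the form $e^{-isH_{LR}}$, with $|s|\le1$, where $H_{LR}$ contains the couplings between the halves. These couplings are $\pm\epsilon(x+y-1)^{-\alpha}$, with $x$ and $y$ counting sites outward from the cut.

We expand them as in the multipole method [15]. For $2^l\le x<2^{l+1}$, put $x_l=3\cdot2^{l-1}$. Then

$$
(x+y-1)^{-\alpha}=\sum_{m\ge0}\left(\frac{x-x_l}{x_l}\right)^m\binom{-\alpha}m\frac{x_l^m}{(x_l+y-1)^{\alpha+m}},
$$

and term $m$ has modulus at most $3^{-m}$. Truncating at $m=O(\ln M)$ approximates $H_{LR}$ within $M^{-5}$ by a sum of $O(\ln^2M)$ products $A_k\otimes B_k$. All these operators are diagonal in the $\sigma^x$ basis and have norm at most $M$.

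Round the eigenvalues of each $A_k$ to multiples of $M^{-7}$. This adds an error of at most $M^{-5}$. The rounded operators have at most $\exp(C\ln^3M)$ joint eigenspaces, and on each of them the exponential acts only on $R$. Its operator Schmidt rank is therefore at most $\exp(C\ln^3M)$.

Multiplying all factors, we find that $\psi_t$ is within $M^{-2}$ of a state of Schmidt rank $D_0$, with

$$
\ln D_0\le CTY^{\alpha/2}\ln^3M\le CY.
$$

The weights $p_k$ with $k>D_0$ then sum to at most $M^{-4}$. The function $x(2-\ln x)^2$ is increasing and concave on $(0,1]$. Applying Jensen's inequality separately to $k\le D_0$ and $k>D_0$ gives

$$
\mathcal L(\Psi)^2\le(2+\ln D_0)^2+M^{-4}\left[2+\ln(2^MM^4)\right]^2\le CY^2.
$$

Equations (A2) and (B2) now give $|S_{\rm vN}(t)-S(\Phi)|\le C/Y$.

### 3. The continuum limit

Let $\tau_j$ and $\tau_j'$ be the singular values of the operator (7) for $\mathsf J$ and for $K$. The identification with step functions respects the cut, since $M$ is even. Equation (3) and Duhamel's formula show that the two covariance matrices differ by at most $CT\epsilon$ in operator norm. Since $c\le G_t\le C$, it follows that $|\tau_j-\tau_j'|\le CT\epsilon$.

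Both sequences sum to at most $CT$, by Eqs. (19), (20), and (A1). Equation (9) gives

$$
|h(\tau)-h(\tau')|\le C|\tau-\tau'|^{1/2}(\tau+\tau'),
$$

and the same bound holds for $v$. Hence

$$
|S(\Phi)-S_\infty(t)|+|V(\Phi)-V_\infty(t)|\le CT^{3/2}\sqrt\epsilon\le CY^{-10}. \tag{B3}
$$

This completes the proof of Eq. (10).
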